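\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}

\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lin}{span}
\DeclareMathOperator{\co}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\boldsymbol{\beta}}
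\newcommand{\bt}{\mathbf{t}}
\newcommand{\tri}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Dense linear subspaces of norm attaining functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every separable real Banach space can be renormed so that its norm attaining functionals contain a norm dense linear subspace of the dual. The new norm may be taken arbitrarily close to the given one, and any finitely many functionals from the subspace map the new unit ball onto a polytope. In particular, the proximinal subspaces of each finite codimension become dense. The same holds for spaces of density $\kappa$ which contain $\ell_1(\kappa)$, and for weakly compactly generated spaces which have the same density as their dual. No additional set theoretic axiom is used. For arbitrary nonseparable spaces the problem remains open.
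\end{abstract}

\maketitle

\section{Introduction}

The set $\NA(X)$ of norm attaining functionals on a Banach space $X$ is dense in $X^*$, by the theorem of Bishop and Phelps \cite{BP}, but it need not have any linear structure. Godefroy asked whether it always contains a two-dimensional subspace \cite[Problem~III]{God2}. Rmoutil \cite{Rmoutil} showed that it does not, using Read's norm on $c_0$ without proximinal subspaces of codimension two \cite{Read}. Norms of this kind exist on every separable space containing $c_0$ \cite{KLMW1}, and Mart\'{\i}n \cite{Martin} has found one for which $\NA(X)$ meets each plane in at most two lines.

In the opposite direction, one may ask how much linear structure can be \emph{gained} by changing the norm. Garc\'{\i}a-Pacheco and Puglisi proved that every infinite-dimensional real Banach space can be renormed so that $\NA(X)$ is \emph{lineable}, that is, contains an infinite-dimensional subspace. They did so first for spaces with an infinite-dimensional separable quotient \cite{GP1} and later in general \cite{GP2}. Two natural strengthenings are ruled out by the work of Bandyopadhyay and Godefroy \cite{BG}: the subspace cannot always be closed (it cannot for $X=c_0$), and $\NA(X)$ itself cannot always be made a linear space. The strengthening which remains is to ask for a dense subspace, in other words, for a linear form of the Bishop--Phelps theorem.

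\begin{problem}\label{problem:main}
Does every Banach space $X$ have an equivalent norm for which $\NA(X)$ is \emph{dense-lineable}, that is, contains a norm dense linear subspace of $X^*$?
\end{problem}

Some particular norms have this property. For the usual norm of $L_1[0,1]$ one takes the simple functions, and for a space with a shrinking monotone basis one takes the span of the coordinate functionals (see \cite[Theorem~3.1]{AAAG}). Further examples, and an application to norm attaining operators, are given in \cite[Section~3]{KLMW2}. When $X^*$ is separable, only countably many finite-dimensional subspaces have to be dealt with; a standard argument then gives a positive answer, and we claim no novelty for that case. As far as we are aware, the problem was open for separable spaces with nonseparable dual. There a dense subspace of $X^*$ has uncountable dimension, while the unit ball is determined by countably many vectors.

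We solve Problem~\ref{problem:main} affirmatively for all separable spaces, and for two large classes of nonseparable ones. We do not solve it for arbitrary nonseparable spaces.

The paper is arranged as follows. Section~\ref{sect:theorem} contains the precise statement and its consequences. Section~\ref{sect:l1} treats spaces which contain a large copy of $\ell_1$. In such spaces every functional can be rounded so as to take only finitely many values on a fixed norming set.

In Section~\ref{sect:weaklynull} we develop a second method. We construct a dense subspace each of whose elements is identified, up to a countable-dimensional ambiguity, by finitely many of its own non-zero coordinates, and then add new vertices to the unit ball according to these coordinates. The method is first applied to uncountable weakly null families.

A separable space has no room for the families just mentioned. In Section~\ref{sect:tree} we replace them by the branches of a tree of vectors, which a theorem of Dodos supplies whenever $X^*$ is nonseparable and $X$ does not contain $\ell_1$. This completes the separable case. Section~\ref{sect:question} describes what is left open.

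\bigskip

Let us fix the notation. All spaces are real and, unless the contrary is said, infinite-dimensional. We write $B_X$ for the closed unit ball of $X$, $\dens X$ for its density character and $\cc$ for the cardinality of the continuum. WCG stands for weakly compactly generated. A \emph{polytope} is the convex hull of a finite set, and a linear space is \emph{countable-dimensional} if it is spanned by a countable, possibly finite, set. A closed subspace $Z$ of $X$ is \emph{proximinal} if every point of $X$ has a nearest point in $Z$; equivalently, the quotient map sends $B_X$ onto $B_{X/Z}$. For a bounded set $V\subset X$ we put
\[
p_V(f)=\sup_{v\in V}|f(v)|\qquad (f\in X^*).
\]

\section{The renorming theorem and its consequences}\label{sect:theorem}

Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $X$ be a Banach space which satisfies one of the following conditions:
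\begin{enumerate}
\item[(a)] $X$ is separable;
\item[(b)] $X$ contains an isomorphic copy of $\ell_1(\kappa)$, where $\kappa=\dens X$;
\item[(c)] $X$ contains a WCG subspace whose density equals $\dens X^*$.
\end{enumerate}
Then for every $\eps>0$ there are a norm $\tri{\cdot}$ on $X$ with
\[
\tri{x}\le \|x\|\le (1+\eps)\tri{x}\qquad (x\in X)
\]
and a norm dense linear subspace $Y$ of $X^*$ such that, for all $y_1,\dots,y_n\in Y$, the set
\[
\bigl\{(y_1(x),\dots,y_n(x))\colon \tri{x}\le 1\bigr\}\subset\R^n
\]
is a polytope. In particular, $Y\subset \NA(X,\tri{\cdot})$.
\end{theorem}

We postpone the proof in order to discuss the scope of the theorem and some consequences.

\begin{examples}
Condition~(b) holds for $C([0,1]^\kappa)$, $\kappa$ infinite. It also holds for every space of density $\cc$ which contains $\ell_\infty$, since $\ell_\infty$ contains $\ell_1(\cc)$. This covers $\ell_\infty/c_0$ and the space of bounded operators on $\ell_2$.

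Condition~(c) holds for WCG Asplund spaces, because $\dens X^*=\dens X$ for them. It also holds for every WCG space whose density $\kappa$ satisfies $\kappa^{\aleph_0}=\kappa$, for instance $\kappa=\cc$. Indeed, the dual of such a space injects into $c_0(\kappa)$ \cite{AL}, and so has cardinality at most $\kappa^{\aleph_0}$.
\end{examples}

The polytope property yields more than norm attainment.

\begin{corollary}\label{cor:proximinal}
Let $X$, $Y$ and $\tri{\cdot}$ be as in Theorem~\ref{thm:main}, and give $X$ the norm $\tri{\cdot}$.
\begin{enumerate}
\item[(i)] Every closed finite-codimensional subspace $Z$ of $X$ with $Z^\perp\subset Y$ is proximinal. Hence the tuples $(f_1,\dots,f_n)$ for which $\bigcap_i\ker f_i$ is proximinal are dense in $(X^*)^n$, for every $n$.
\item[(ii)] Every finite rank operator from $X$ into a Banach space is a limit of finite rank operators which map $B_X$ onto a polytope, and which therefore attain their norms.
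\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the image of $B_X$ in $X/Z$ is a polytope, so it is closed and equals $B_{X/Z}$. For (ii) we argue as in \cite[Section~3]{KLMW2}: write the operator as $\sum_{i\le n}f_i\otimes z_i$ and replace each $f_i$ by a nearby element of $Y$.
\end{proof}

Polytopes are not essential for dense-lineability. The smoothing procedure of \cite{DGS} removes them.

\begin{corollary}
Every norm on a separable Banach space $X$ can be approximated, uniformly on bounded sets, by equivalent G\^ateaux smooth norms for which $\NA(X)$ is dense-lineable.
\end{corollary}

\begin{proof}
Let $B$ be the unit ball and $Y$ the subspace given by Theorem~\ref{thm:main}. Take an operator $T\colon\ell_2\to X$ of small norm and with dense range. As $T(B_{\ell_2})$ is weakly compact, $B+T(B_{\ell_2})$ is the unit ball of an equivalent norm. Its dual norm $f\mapsto p_B(f)+\|T^*f\|$ is strictly convex, because $T^*$ is injective, so the norm is smooth. Each $y\in Y$ attains its supremum on both summands, hence on their sum.
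\end{proof}

In all cases the new unit ball will be generated by a set of the following kind.

\begin{definition}
A bounded set $V\subset X$ is \emph{finite over} a linear subspace $Y$ of $X^*$ if, for every finite-dimensional $F\subset Y$, there is a finite set $V_F\subset V$ such that $p_V=p_{V_F}$ on $F$.
\end{definition}

\begin{lemma}\label{lemma:reduction}
Suppose that $V\subset X$ is finite over a dense linear subspace $Y$ of $X^*$, and that $\|f\|\le p_V(f)\le(1+\eps)\|f\|$ for all $f\in X^*$. Then the conclusion of Theorem~\ref{thm:main} holds for this $\eps$ and this $Y$.
\end{lemma}

\begin{proof}
Let $B$ be the closed convex hull of $V\cup(-V)$. By the Hahn--Banach theorem, $B_X\subset B\subset(1+\eps)B_X$, and we take $B$ as the new unit ball. Let $T=(y_1,\dots,y_n)\colon X\to\R^n$ with $y_i\in Y$, and let $F=\Lin\{y_1,\dots,y_n\}$. For every $a\in\R^n$,
\[
\sup_{x\in B}\langle a,Tx\rangle=p_V\Bigl(\sum_i a_iy_i\Bigr)=\max_{v\in V_F}|\langle a,Tv\rangle|.
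\]
Thus $T(B)$ is contained in the polytope $\co(\pm T(V_F))$. The reverse inclusion holds because $\pm V_F\subset B$.
\end{proof}

Case~(b) of the theorem is Proposition~\ref{prop:l1} below, and case~(c) is Proposition~\ref{prop:wcg}. Case~(a) is assembled at the end of Section~\ref{sect:tree}.

\section{Spaces containing large copies of $\ell_1$}\label{sect:l1}

Dense-lineability of $\NA(\ell_1)$ comes from the density in $\ell_\infty$ of the sequences with finitely many values. The goal of this section is to reproduce this situation in any space with a sufficiently large $\ell_1$-subspace, complemented or not.

\begin{proposition}\label{prop:l1}
Let $X$ be a Banach space of density $\kappa$ which contains an isomorphic copy of $\ell_1(\kappa)$, and let $\eps>0$. There is a set $V\subset X$ with $\|\cdot\|\le p_V\le(1+\eps)\|\cdot\|$ on $X^*$ such that the linear space
\[
Y=\{y\in X^*\colon y(V)\text{ is finite}\}
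\]
is dense in $X^*$. Moreover, $V$ is finite over $Y$.
\end{proposition}

We need an auxiliary norm. It is due to Godefroy \cite{God1} for $\kappa=\aleph_0$, and to Avil\'es, Mart\'{\i}nez-Cervantes and Rueda Zoca \cite{AMR} for uncountable $\kappa$.

\begin{result}\label{result:octahedral}
Let $X$ contain an isomorphic copy of $\ell_1(\kappa)$. There is an equivalent norm $|\cdot|$ on $X$ with the following property. Suppose that either
\begin{itemize}
\item $\kappa=\aleph_0$, $E\subset X$ is a finite-dimensional subspace and $0<a<1$; or
\item $\kappa>\aleph_0$, $E\subset X$ is a subspace with $\dens E<\kappa$ and $a=1$.
\end{itemize}
Then there is $e\in X$ with $|e|=1$ such that $|x+se|\ge a(|x|+|s|)$ for all $x\in E$ and $s\in\R$.
\end{result}

The set $V$ is obtained by giving each point of a dense subset of $B_X$ a small coordinate of its own, much as in the renormings with property $\alpha$ of Schachermayer \cite{Sch}. Here these coordinates serve to round off the values of a functional.

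\begin{proof}[Proof of Proposition~\ref{prop:l1}]
Scale the norm of Result~\ref{result:octahedral} so that $\|x\|\le|x|\le M\|x\|$ for some $M$. Let $a_\alpha=1$ for all $\alpha<\kappa$ if $\kappa$ is uncountable. If $\kappa=\aleph_0$, choose $a_\alpha\in(0,1)$ with $\prod_\alpha a_\alpha\ge 1/2$. Let $\{x_\alpha\colon\alpha<\kappa\}$ be dense in $B_X$. By recursion, choose $e_\alpha$ with $|e_\alpha|=1$ such that
\begin{equation}\label{eq:octahedral}
|x+se_\alpha|\ge a_\alpha(|x|+|s|)\qquad(x\in E_\alpha,\ s\in\R),
\end{equation}
where $E_\alpha=\Lin(\{x_\beta\colon\beta\le\alpha\}\cup\{e_\beta\colon\beta<\alpha\})$. In particular, $e_\alpha\notin E_\alpha$.

Take $\delta\in(0,1)$ with $(1+\delta)/(1-\delta)\le1+\eps$, and put
\[
v_\alpha=x_\alpha+\delta e_\alpha,\qquad V=\{(1-\delta)^{-1}v_\alpha\colon\alpha<\kappa\}.
\]
Since $\|e_\alpha\|\le1$, the seminorm $p_V$ satisfies the required inequalities.

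To see that $Y$ is dense, fix $f\in X^*$ and $\tau>0$. Put $\tau_\alpha=\tau/\prod_{\beta<\alpha}a_\beta$, so that $\tau\le\tau_\alpha\le2\tau$. We define a linear functional $g$ successively on the spaces $E_\alpha$, in such a way that $|g(x)|\le\tau_\alpha|x|$ on $E_\alpha$. Start with $g=0$ on $E_0$. Once $g$ is defined on $E_\alpha$, choose $g(e_\alpha)\in[0,\tau)$ so that
\[
f(v_\alpha)+g(x_\alpha)+\delta g(e_\alpha)\in\delta\tau\Z.
\]
For $x\in E_\alpha$ and $s\in\R$, inequality \eqref{eq:octahedral} gives
\[
|g(x+se_\alpha)|\le\tau_\alpha(|x|+|s|)\le\tau_{\alpha+1}|x+se_\alpha|.
\]
The Hahn--Banach theorem extends $g$ to $E_{\alpha+1}$ with the same bound. At a limit ordinal $\alpha$, which occurs only when all the $\tau_\beta$ equal $\tau$, extend $g$ from $\bigcup_{\beta<\alpha}E_\beta$ to $E_\alpha$ in the same way.

In the end we get $g\in X^*$ with $\|g\|\le2M\tau$. The numbers $(f+g)(v_\alpha)$ form a bounded subset of $\delta\tau\Z$, so $f+g\in Y$. As $\tau$ was arbitrary, $Y$ is dense.

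Finally, if $y_1,\dots,y_n\in Y$, the map $v\mapsto(y_1(v),\dots,y_n(v))$ takes finitely many values on $V$. One preimage of each value gives the set $V_F$ for $F=\Lin\{y_1,\dots,y_n\}$.
\end{proof}

\section{Spaces containing large weakly null families}\label{sect:weaklynull}

Rounding requires infinitely many independent choices, which are not available without $\ell_1$. We turn instead to a device from polyhedral renorming, see \cite{DFH} and, for dense subspaces, \cite{DHR}: almost norming vectors are pushed slightly outside the ball, by amounts which tend to zero. The difficulty in our setting is that these vectors have to lie in $X$, and that a vector added for the sake of one functional must not disturb the others. The result we are aiming at is the following.

\begin{proposition}\label{prop:wcg}
Let $X$ be a Banach space which contains a WCG subspace of density $\dens X^*$, and let $\eps>0$. Then there is a set $V\subset X$ with $\|\cdot\|\le p_V\le(1+\eps)\|\cdot\|$ on $X^*$ which is finite over a dense linear subspace of $X^*$.
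\end{proposition}

The proof rests on two lemmas, and both will be used again in the next section. The first one isolates the device just described.

\begin{lemma}\label{lemma:push}
Let $C\subset X$ be a bounded symmetric set such that $N=p_C$ is an equivalent norm on $X^*$, and let $Y\subset X^*$ be a linear subspace. Let $0<\delta<1$. For $j$ in some index set, let $V_j\subset C$ and $0<\eta_j\le\delta$, with $\{j\colon\eta_j>\theta\}$ finite for every $\theta>0$. Suppose that every $y\in Y$ with $N(y)=1$ satisfies:
\begin{enumerate}
\item[(i)] there are $j$ and $v\in V_j$ with $|y(v)|>1-\eta_j/2$;
\item[(ii)] for every $j$, the set $\{v\in V_j\colon|y(v)|>1-\eta_j\}$ is finite.
\end{enumerate}
Then $V=C\cup\bigcup_j(1+\eta_j)V_j$ is finite over $Y$, and $N\le p_V\le(1+\delta)N$.
\end{lemma}

\begin{proof}
The inequalities are clear. Let $y\in Y$ with $N(y)=1$. By (i), for some $j$ we have $p_V(y)\ge(1+\eta_j)(1-\eta_j/2)>1$. Fix $b$ with $1<b<p_V(y)$, and let $A_y=\{v\in V\colon|y(v)|>b\}$.

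Every element of $A_y$ has the form $(1+\eta_j)v$ with $v\in V_j$, where $\eta_j>b-1$ and $|y(v)|>(1+\eta_j)^{-1}>1-\eta_j$. Only finitely many $j$ can occur, so $A_y$ is finite by (ii). Since $|y|\le b<p_{A_y}(y)$ on the bounded set $V\setminus A_y$, the functions $p_V$ and $p_{A_y}$ agree on a neighbourhood of $y$.

If $F\subset Y$ is finite-dimensional, finitely many of these neighbourhoods cover $\{y\in F\colon N(y)=1\}$. The union of the corresponding sets $A_y$ serves as $V_F$.
\end{proof}

The case of a separable dual is an immediate consequence.

\begin{corollary}\label{cor:separabledual}
The conclusion of Proposition~\ref{prop:wcg} holds if $X^*$ is separable.
\end{corollary}

\begin{proof}
Let $Y$ be a dense increasing union of finite-dimensional subspaces $F_j$, $j\ge1$. Take $C=B_X$, $\delta=\min\{\eps,1/2\}$ and $\eta_j=2^{-j}\delta$. Choose finite sets $V_j\subset B_X$ with $p_{V_j}>1-\eta_j/2$ on the unit sphere of $F_j$, and apply Lemma~\ref{lemma:push}.
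\end{proof}

The second lemma produces the dense subspace when $X^*$ is not separable.

\begin{lemma}\label{lemma:code}
Suppose that $\lambda=\dens X^*$ is uncountable. Let $\Gamma$ be a set and $\Phi\colon X^*\to\R^\Gamma$ a linear map such that
\[
\supp f:=\{\gamma\in\Gamma\colon(\Phi f)(\gamma)\ne0\}
\]
is countable for every $f\in X^*$. Assume that for each $\gamma\in\Gamma$ there is $u_\gamma\in X^*$ such that $\Phi u_\gamma$ is the indicator function of $\{\gamma\}$.

Let $\mathcal W$ be a family of pairs $(\gamma,W)$, where $\gamma\in\Gamma$ and $W$ is a countable-dimensional subspace of $X^*$ containing $u_\gamma$. Assume that for every countable-dimensional $W'\subset X^*$ there are at least $\lambda$ indices $\gamma$ which occur in a pair $(\gamma,W)\in\mathcal W$ with $W'\subset W$.

Then there are a dense linear subspace $Y$ of $X^*$, a set $\Gamma_0\subset\Gamma$ and pairs $(\gamma,W_\gamma)\in\mathcal W$, one for each $\gamma\in\Gamma_0$, such that every $y\in Y$ satisfies
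\begin{equation}\label{eq:code}
y\in\sum_{\gamma\in G}W_\gamma\qquad\text{for some finite set }G\subset\Gamma_0\cap\supp y.
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be a dense subset of $X^*$ of cardinality $\lambda$, and let $(f_\xi,\delta_\xi)_{\xi<\lambda}$ enumerate $D\times\{1/n\colon n\ge1\}$. We choose by recursion pairs $(\gamma_\xi,W_{\gamma_\xi})\in\mathcal W$ and functionals $y_\xi$ with $\gamma_\xi\in\supp y_\xi$.

At step $\xi$, the set
\[
S_\xi=\supp f_\xi\cup\bigcup_{\zeta<\xi}\supp y_\zeta
\]
has cardinality less than $\lambda$. We shall take $\gamma_\xi\notin S_\xi$, so the $\gamma_\xi$ are pairwise distinct, and only countably many $\zeta<\xi$ satisfy $\gamma_\zeta\in\supp f_\xi$. Hence we can choose $(\gamma_\xi,W_{\gamma_\xi})\in\mathcal W$ with $\gamma_\xi\notin S_\xi$, with $f_\xi\in W_{\gamma_\xi}$, and with
\begin{equation}\label{eq:inherit}
W_{\gamma_\zeta}\subset W_{\gamma_\xi}\qquad\text{whenever }\zeta<\xi\text{ and }\gamma_\zeta\in\supp f_\xi.
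\end{equation}
Put $y_\xi=f_\xi+a_\xi u_{\gamma_\xi}$, where $a_\xi\ne0$ and $\|a_\xi u_{\gamma_\xi}\|\le\delta_\xi$. Then $y_\xi\in W_{\gamma_\xi}$ and $\supp y_\xi=\supp f_\xi\cup\{\gamma_\xi\}$.

Let $\Gamma_0=\{\gamma_\xi\colon\xi<\lambda\}$ and $Y=\Lin\{y_\xi\colon\xi<\lambda\}$. Clearly, $Y$ is dense. Consider $y=\sum_{\xi\in I}c_\xi y_\xi$, with $I$ finite and all $c_\xi\ne0$, and put $G=\{\gamma_\xi\colon\xi\in I\}\cap\supp y$.

Suppose that $\zeta\in I$ and $\gamma_\zeta\notin G$. Since $\gamma_\zeta\in\supp y_\zeta$, there is $\xi\in I\setminus\{\zeta\}$ with $\gamma_\zeta\in\supp y_\xi$. The choice of $\gamma_\zeta$ forces $\xi>\zeta$. Also $\gamma_\zeta\ne\gamma_\xi$, so $\gamma_\zeta\in\supp f_\xi$, and \eqref{eq:inherit} gives $W_{\gamma_\zeta}\subset W_{\gamma_\xi}$. As $I$ is finite, repeating this step shows that each $W_{\gamma_\zeta}$ with $\zeta\in I$ is contained in some $W_\gamma$ with $\gamma\in G$. This proves \eqref{eq:code}.
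\end{proof}

We can now combine the two lemmas.

\begin{proof}[Proof of Proposition~\ref{prop:wcg}]
By Corollary~\ref{cor:separabledual} we may assume that $\lambda=\dens X^*$ is uncountable. A WCG space has a Markushevich basis $(e_\gamma,u_\gamma)_{\gamma\in\Gamma}$ such that $\{e_\gamma\colon\gamma\in\Gamma\}\cup\{0\}$ is weakly compact (\cite{AL}; see \cite[Chapter~6]{HMVZ}). Apply this to the given subspace, so that $|\Gamma|=\lambda$. Rescale so that $\|e_\gamma\|\le1$, and extend the $u_\gamma$ to $X$. A weak accumulation point of the $e_\gamma$ is annihilated by every $u_\gamma$, so it is $0$. Therefore $\Phi f=(f(e_\gamma))_{\gamma\in\Gamma}$ belongs to $c_0(\Gamma)$ for every $f\in X^*$.

Apply Lemma~\ref{lemma:code}, with $\mathcal W$ the family of all pairs $(\gamma,W)$ such that $W$ is countable-dimensional and contains $u_\gamma$. We obtain $Y$, $\Gamma_0$ and the spaces $W_\gamma$; put $W_\gamma=\{0\}$ for $\gamma\notin\Gamma_0$. Write each $W_\gamma$ as an increasing union of finite-dimensional subspaces $W_\gamma^r$, $r\ge1$.

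Fix $\delta\in(0,1)$ with $(1+\delta)^2\le1+\eps$. Our indices are the pairs $j=(k,r)$ of integers with $1\le k\le r$. Put $w_j=\delta2^{-r}r^{-2}$, $\eta_j=w_j/(4r)$ and
\[
C_j=\Bigl\{\sum_{\gamma\in A}\sigma_\gamma e_\gamma+\frac{k-|A|}{r}\,x\colon A\subset\Gamma,\ |A|\le k,\ \sigma_\gamma=\pm1,\ x\in B_X\Bigr\}\subset rB_X.
\]
Let $C$ be the set of all sums $x_0+\sum_jw_jx_j$ with $x_0\in B_X$ and $x_j\in C_j$. Then
\[
N(f):=p_C(f)=\|f\|+\sum_jw_jN_j(f),
\]
where
\[
N_j(f)=\sup_{|A|\le k}\Bigl(\sum_{\gamma\in A}|f(e_\gamma)|+\frac{k-|A|}{r}\|f\|\Bigr).
\]
We have $\|f\|\le N(f)\le(1+\delta)\|f\|$.

For $j=(k,r)$ and $A\subset\Gamma$ with $|A|=k$, let $C_j(A)$ consist of those sums in $C$ in which $x_j$ has the form $\sum_{\gamma\in A}\sigma_\gamma e_\gamma$. The space $\sum_{\gamma\in A}W_\gamma^r$ is finite-dimensional. Hence there is a finite set $V_j(A)\subset C_j(A)$ such that
\[
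\max_{v\in V_j(A)}y(v)>\sup_{v\in C_j(A)}y(v)-\eta_j/2
\]
for every $y$ in that space with $N(y)=1$. Let $V_j=\bigcup_{|A|=k}V_j(A)$. It remains to check the two conditions of Lemma~\ref{lemma:push}. Fix $y\in Y$ with $N(y)=1$, and note that $1/2\le\|y\|\le1$.

\smallskip
$\bullet$ Condition (i). Take $G$ as in \eqref{eq:code}, and put
\[
\theta=\min_{\gamma\in G}|y(e_\gamma)|>0,\qquad A=\{\gamma\colon|y(e_\gamma)|\ge\theta\},\qquad k=|A|.
\]
Choose $r\ge k$ with $1/r\le\theta$ and $y\in\sum_{\gamma\in A}W_\gamma^r$, and let $j=(k,r)$. The set $A$ carries the $k$ largest of the numbers $|y(e_\gamma)|$, and each of these is at least $\|y\|/r$. So the supremum defining $N_j(y)$ is attained at $A$. Consequently, $\sup_{C_j(A)}y=N(y)=1$, and some $v\in V_j(A)$ satisfies $y(v)>1-\eta_j/2$.

\smallskip
$\bullet$ Condition (ii). Let $j=(k,r)$ be arbitrary, and suppose that $v\in V_j(A)$ satisfies $|y(v)|>1-\eta_j$. Changing the sign of $y$ if necessary, assume that $y(v)>1-\eta_j$. Write $v=x_0+\sum_iw_ix_i$ with $x_j=\sum_{\gamma\in A}\sigma_\gamma e_\gamma$. All the terms in
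\[
1-y(v)=\bigl(\|y\|-y(x_0)\bigr)+\sum_iw_i\bigl(N_i(y)-y(x_i)\bigr)
\]
are non-negative, so $N_j(y)-y(x_j)<1/(4r)$. For $\gamma\in A$, testing $N_j(y)$ on $A\setminus\{\gamma\}$ gives $N_j(y)\ge y(x_j)-\sigma_\gamma y(e_\gamma)+\|y\|/r$. Therefore
\[
|y(e_\gamma)|>\frac{\|y\|}{r}-\frac1{4r}\ge\frac1{4r}\qquad(\gamma\in A).
\]
Since $\Phi y\in c_0(\Gamma)$, only finitely many sets $A$ are possible, and each $V_j(A)$ is finite.
\end{proof}

\section{Separable spaces not containing $\ell_1$}\label{sect:tree}

One class of separable spaces has not been covered so far. Its typical member is the James tree space.

\begin{proposition}\label{prop:tree}
Let $X$ be a separable Banach space which does not contain $\ell_1$ and has nonseparable dual, and let $\eps>0$. Then there is a set $V\subset X$ with $\|\cdot\|\le p_V\le(1+\eps)\|\cdot\|$ on $X^*$ which is finite over a dense linear subspace of $X^*$.
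\end{proposition}

Some preparation is needed. We write $2^{<\N}$ for the dyadic tree, $|t|$ for the length of a node $t$, and $s\subset t$ when $t$ extends $s$. For a branch $\beta\in2^\N$, the node $\beta|n$ is its initial segment of length $n$.

The following result is due to Dodos \cite{Dodos}. It is his characterization of the operators on separable spaces without $\ell_1$ whose adjoint has nonseparable range, applied to the identity.

\begin{result}\label{result:Dodos}
Let $X$ be as in Proposition~\ref{prop:tree}. There is a family $(e_t)_{t\in2^{<\N}}$ in $B_X$ such that:
\begin{enumerate}
\item[(T1)] $(e_t)_{t\in A}$ is weakly null for every infinite antichain $A$;
\item[(T2)] for every $\beta\in2^\N$, the sequence $(e_{\beta|n})_n$ converges weak$^*$ to an element of $X^{**}\setminus X$.
\end{enumerate}
\end{result}

We fix such a family, and put
\[
\varphi_f(\beta)=\lim_n f(e_{\beta|n})\qquad(f\in X^*,\ \beta\in2^\N).
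\]

\begin{lemma}\label{lemma:branches}
Let $f\in X^*$. Then $\varphi_f\in c_0(2^\N)$ and, for every $\beta\in2^\N$,
\[
\lim_{\ell\to\infty}\ \sup_{t\supset\beta|\ell}|f(e_t)|=|\varphi_f(\beta)|.
\]
\end{lemma}

\begin{proof}
Observe first that nodes which leave a fixed branch at pairwise different levels form an antichain.

Suppose that $|\varphi_f|>\theta>0$ on an infinite set of branches. This set has an accumulation point $\beta$, so it contains branches $\beta_n$ which leave $\beta$ at strictly increasing levels. On each $\beta_n$ pick a node $t_n$, not on $\beta$, with $|f(e_{t_n})|>\theta$. This contradicts (T1).

The limit in the statement exists by monotonicity, and it is at least $|\varphi_f(\beta)|$. If it exceeded some $\theta>|\varphi_f(\beta)|$, there would be nodes $t_\ell\supset\beta|\ell$ with $|f(e_{t_\ell})|>\theta$. For large $\ell$ these nodes are not on $\beta$, by (T2), and $t_\ell$ leaves $\beta$ at a level at least $\ell$. A subsequence would again contradict (T1).
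\end{proof}

Next we need functionals biorthogonal to the branches. Systems of this kind appear in the work of Argyros, Dodos and Kanellopoulos \cite{ADK}. We give the argument because we also require continuous dependence on the branch.

\begin{lemma}\label{lemma:biorthogonal}
There are a Cantor set $P\subset2^\N$ and a bounded weak$^*$ continuous map $\beta\mapsto u_\beta$ from $P$ into $X^*$ such that, for $\beta,\gamma\in P$, the number $\varphi_{u_\beta}(\gamma)$ equals $1$ if $\beta=\gamma$ and $0$ otherwise.
\end{lemma}

\begin{proof}
Give $B_{X^*}$ its weak$^*$ topology, which is compact and metrizable. The function $(\beta,f)\mapsto\varphi_f(\beta)$ on $2^\N\times B_{X^*}$ is Borel, being a pointwise limit of continuous functions. By (T2), for each $\beta$ there is $f\in B_{X^*}$ with $\varphi_f(\beta)>0$.

The Jankov--von Neumann theorem \cite[18.1]{Kechris} gives a selection $\beta\mapsto g_\beta\in B_{X^*}$ with $\varphi_{g_\beta}(\beta)>0$ which is measurable for the $\sigma$-algebra generated by the analytic sets. The map $\beta\mapsto(g_\beta,\varphi_{g_\beta}(\beta))$ is then Baire measurable, hence continuous on a dense $G_\delta$ set \cite[8.38]{Kechris}, and so on a Cantor set $P_0$. Put $u_\beta=g_\beta/\varphi_{g_\beta}(\beta)$ for $\beta\in P_0$. This map is bounded and weak$^*$ continuous.

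The set $R=\{(\beta,\gamma)\in P_0^2\colon\varphi_{u_\beta}(\gamma)\ne0\}$ is Borel, and its vertical sections are countable by Lemma~\ref{lemma:branches}. By the Kuratowski--Ulam theorem, $R$ is meagre in $P_0^2$. Mycielski's theorem \cite[19.1]{Kechris} yields a Cantor set $P\subset P_0$ such that $(\beta,\gamma)\notin R$ for all distinct $\beta,\gamma\in P$.
\end{proof}

We shall let each branch in $P$ describe a sequence of functionals.

\begin{lemma}\label{lemma:treecode}
There are bounded weak$^*$ continuous maps $\pi_n\colon P\to X^*$, $n\ge0$, and a dense linear subspace $Y$ of $X^*$ such that every non-zero $y\in Y$ can be written as
\begin{equation}\label{eq:treecode}
y=\sum_{i=1}^k\sum_{n=0}^m c_{i,n}\pi_n(\beta_i),
\end{equation}
where $\beta_1,\dots,\beta_k\in P$ are distinct and $\varphi_y(\beta_i)\ne0$ for every $i$.
\end{lemma}

\begin{proof}
The set $P$ is homeomorphic to $2^\N\times2^\N$, and every non-empty compact metrizable space is a continuous image of $2^\N$. So there is a continuous surjection $(\pi_n)_{n\ge1}$ from $P$ onto the countable power of $(B_{X^*},w^*)$ all of whose fibres have cardinality $\cc$. Put $\pi_0(\beta)=u_\beta$ and $W(\beta)=\Lin\{\pi_n(\beta)\colon n\ge0\}$.

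Every countable-dimensional subspace of $X^*$ is contained in $W(\beta)$ for $\cc$ many $\beta\in P$, and $\aleph_0<\dens X^*\le\cc$. Thus Lemma~\ref{lemma:code} applies with $\Gamma=P$, $\Phi f=\varphi_f|_P$ and $\mathcal W=\{(\beta,W(\beta))\colon\beta\in P\}$. Its conclusion \eqref{eq:code} is exactly \eqref{eq:treecode}.
\end{proof}

The branches are not vectors of $X$, so the new vertices have to be attached to nodes. A functional may be large at infinitely many nodes of one branch, which endangers condition~(ii) of Lemma~\ref{lemma:push}. We avoid this by using only the first nodes at which a suitable vertex can be recognized.

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Take $Y$ and $(\pi_n)$ from Lemma~\ref{lemma:treecode}, and fix $\delta\in(0,1)$ with $(1+\delta)^2\le1+\eps$.

\smallskip
$\bullet$ Step 1: the set $C$. For $s\in2^{<\N}$ and integers $r\ge1$, $\ell\ge0$, put
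\[
C_{s,r}=\tfrac1rB_X\cup\{\pm e_t\colon t\supset s\}\subset B_X,\qquad w_{\ell,r}=\delta\,4^{-\ell}2^{-r-1}.
\]
Then $\sum_{s,r}w_{|s|,r}=\delta$. Let $C$ be the set of all sums
\begin{equation}\label{eq:sum}
x_0+\sum_{s,r}w_{|s|,r}\,x_{s,r}\qquad(x_0\in B_X,\ x_{s,r}\in C_{s,r}).
\end{equation}
We have
\[
N(f):=p_C(f)=\|f\|+\sum_{s,r}w_{|s|,r}N_{s,r}(f),
\]
where
\[
N_{s,r}(f)=\max\Bigl\{\frac{\|f\|}{r},\ \sup_{t\supset s}|f(e_t)|\Bigr\}.
\]
Hence $\|f\|\le N(f)\le(1+\delta)\|f\|$.

\smallskip
$\bullet$ Step 2: the sets $V_j$. Our indices are the tuples $j=(r,s_1,\dots,s_k)$, where $1\le k\le r$ and $s_1,\dots,s_k$ are distinct nodes of a common length $\ell$. For such $j$ put
\[
w=w_{\ell,r},\qquad\eta=\eta_j=\frac{w}{4r}.
\]
For each $\theta>0$, only finitely many indices satisfy $\eta_j>\theta$.

Fix $j$. Let $C^j\subset2B_X$ be the set of the sums \eqref{eq:sum} with the $k$ terms indexed by $(s_1,r),\dots,(s_k,r)$ left out, and let $N^j=p_{C^j}$. Thus
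\begin{equation}\label{eq:split}
N=N^j+w\sum_{i=1}^kN_{s_i,r}.
\end{equation}
For a matrix $c=(c_{i,n})$, $1\le i\le k$, $0\le n\le r$, and for $\bb=(\beta_1,\dots,\beta_k)\in P^k$, write
\[
y_{c,\bb}=\sum_{i,n}c_{i,n}\pi_n(\beta_i).
\]
This functional depends weak$^*$ continuously on $\bb$. Since the $\pi_n$ are bounded, there is a finite set $\mathcal M_j$ of matrices with the following property: for every $c$ with entries in $[-r,r]$ there is $d\in\mathcal M_j$ such that
\begin{equation}\label{eq:net}
\|y_{c,\bb}-y_{d,\bb}\|\le\eta/32\qquad(\bb\in P^k).
\end{equation}
We also use the finite set $\mathcal G_j=\frac{\eta}{8}\Z\cap[0,1]$.

A \emph{box} is a tuple $\bt=(t_1,\dots,t_k)$ of nodes of a common length, called its \emph{depth}, with $t_i\supset s_i$ for all $i$. Boxes are ordered by coordinatewise extension, and we write
\[
[\bt]=\{\bb\in P^k\colon t_i\subset\beta_i\text{ for all }i\}.
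\]
For $d\in\mathcal M_j$ and $a\in\mathcal G_j$, call $\bt$ \emph{$(d,a)$-good} if there is $z\in C^j$ such that
\begin{equation}\label{eq:good}
y_{d,\bb}(z)>a\qquad\text{for all }\bb\in[\bt].
\end{equation}
Let $\mathcal A(d,a)$ be the set of minimal $(d,a)$-good boxes. Every good box extends a minimal one, and no element of $\mathcal A(d,a)$ extends another. For each $\bt\in\mathcal A(d,a)$, choose one vector $z=z(d,a,\bt)\in C^j$ satisfying \eqref{eq:good}.

Let $V_j\subset C$ consist of all the vectors
\begin{equation}\label{eq:vertex}
z(d,a,\bt)+w\sum_{i=1}^k\sigma_ie_{t_i}\qquad\bigl(d\in\mathcal M_j,\ a\in\mathcal G_j,\ \bt\in\mathcal A(d,a),\ \sigma_i=\pm1\bigr).
\end{equation}
We now verify the hypotheses of Lemma~\ref{lemma:push}. Fix $y\in Y$ with $N(y)=1$, so that $1/2\le\|y\|\le1$.

\smallskip
$\bullet$ Step 3: condition (i). Write $y$ as in \eqref{eq:treecode}. Choose an integer $r\ge\max\{k,m\}$ such that $|c_{i,n}|\le r$ and $1/r<|\varphi_y(\beta_i)|$ for all $i$ and $n$. After padding $c$ with zeros, we have $y=y_{c,\bb}$.

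By Lemma~\ref{lemma:branches}, $N_{\beta_i|\ell,r}(y)\to|\varphi_y(\beta_i)|$ as $\ell\to\infty$. Also $|y(e_{\beta_i|n})|\to|\varphi_y(\beta_i)|$ as $n\to\infty$. So we may fix $\ell$ such that the nodes $s_i=\beta_i|\ell$ are distinct and
\begin{equation}\label{eq:deep}
N_{s_i,r}(y)-|y(e_{\beta_i|n})|<\frac1{32r^2}\qquad(n\ge\ell,\ 1\le i\le k).
\end{equation}
Let $j=(r,s_1,\dots,s_k)$, and take $d\in\mathcal M_j$ as in \eqref{eq:net}. Then $|y-y_{d,\bb}|\le\eta/16$ on $C^j$.

Since $1/2\le N^j(y)\le1$, there is $a\in\mathcal G_j$ with
\[
N^j(y)-\eta/4<a\le N^j(y)-\eta/8.
\]
Pick $z_0\in C^j$ with $y(z_0)>N^j(y)-\eta/16$. Then $y_{d,\bb}(z_0)>a$. By weak$^*$ continuity, the same inequality holds for all tuples near $\bb$, so the box $(\beta_1|n,\dots,\beta_k|n)$ is $(d,a)$-good for large $n$. Hence, for some $n\ge\ell$, the box $\bt=(\beta_1|n,\dots,\beta_k|n)$ belongs to $\mathcal A(d,a)$. The vector $z=z(d,a,\bt)$ satisfies $y_{d,\bb}(z)>a$, and so
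\[
y(z)>N^j(y)-\frac{\eta}{4}-\frac{\eta}{16}.
\]
Choose signs with $\sigma_iy(e_{t_i})=|y(e_{t_i})|$, and let $v\in V_j$ be the corresponding vector \eqref{eq:vertex}. Since $kw/(32r^2)\le\eta/8$, formulas \eqref{eq:split} and \eqref{eq:deep} give
\[
y(v)>1-\frac{\eta}{4}-\frac{\eta}{16}-\frac{\eta}{8}>1-\frac{\eta}{2}.
\]

\smallskip
$\bullet$ Step 4: condition (ii). Let $j=(r,s_1,\dots,s_k)$ be arbitrary, and suppose that the vector $v$ in \eqref{eq:vertex} satisfies $|y(v)|>1-\eta$. Changing the sign of $y$ if necessary, assume that $y(v)>1-\eta$. By \eqref{eq:split},
\[
1-y(v)=\bigl(N^j(y)-y(z(d,a,\bt))\bigr)+w\sum_{i=1}^k\bigl(N_{s_i,r}(y)-\sigma_iy(e_{t_i})\bigr),
\]
and all the terms are non-negative. Consequently,
\[
|y(e_{t_i})|>N_{s_i,r}(y)-\frac{\eta}{w}\ge\frac{\|y\|}{r}-\frac1{4r}\ge\frac1{4r}\qquad(1\le i\le k).
\]
Thus all the nodes of $\bt$ lie in $L=\{t\colon|y(e_t)|>1/(4r)\}$. By (T1), this set contains no infinite antichain.

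Suppose that infinitely many $v\in V_j$ satisfy $|y(v)|>1-\eta$. There are only finitely many choices of $d$, $a$ and the signs, so a single set $\mathcal A(d,a)$ contains infinitely many boxes with all their nodes in $L$. There are finitely many boxes of each depth, so among these we find a sequence $\bt^1,\bt^2,\dots$ with strictly increasing depths.

Apply Ramsey's theorem to each of the $k$ coordinates in turn. As $L$ has no infinite antichain, we arrive at a subsequence in which, for every $i$, the $i$-th nodes are pairwise comparable. The second box of this subsequence then properly extends the first one, which is impossible in $\mathcal A(d,a)$.

\smallskip
Lemma~\ref{lemma:push} now provides a set $V$ which is finite over $Y$ and satisfies $\|\cdot\|\le p_V\le(1+\delta)^2\|\cdot\|$.
\end{proof}

All the pieces of the main theorem are in place.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
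It suffices to find a set $V$ as in Lemma~\ref{lemma:reduction}. In case~(b) use Proposition~\ref{prop:l1}, and in case~(c) use Proposition~\ref{prop:wcg}. Let $X$ be separable. If $X$ contains $\ell_1$, we are in case~(b). If $X^*$ is separable, Corollary~\ref{cor:separabledual} applies. Otherwise, Proposition~\ref{prop:tree} does.
\end{proof}

\section{A question about nonseparable spaces}\label{sect:question}

We have not been able to remove the hypotheses of Theorem~\ref{thm:main}, and we know of no space which fails its conclusion. Let us record two facts which bear on the search for one.

First, a counterexample cannot be detected by its subspaces or its quotients alone. Indeed, if $\dens X=\kappa$, then $X\oplus\ell_1(\kappa)$ satisfies condition~(b). So every Banach space is complemented in a space of the same density for which Problem~\ref{problem:main} has a positive answer.

Second, dense-lineability may come from a source unrelated to either of our methods. If $K$ is any scattered compact space, the finitely supported measures form a dense subspace of $C(K)^*$, and each of them attains its norm on $C(K)$. This includes the nonseparable $C(K)$ spaces without uncountable biorthogonal systems which exist under the continuum hypothesis (see \cite[Chapter~4]{HMVZ}). They satisfy none of (a), (b) and (c).

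This suggests the following test case for what remains of Problem~\ref{problem:main}.

\begin{problem}
Does every Asplund space admit an equivalent norm for which the set of norm attaining functionals is dense-lineable?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AAAG} M.~D.~Acosta, A.~Aizpuru, R.~M.~Aron, and F.~J.~Garc\'{\i}a-Pacheco, \emph{Functionals that do not attain their norm}, Bull. Belg. Math. Soc. Simon Stevin \textbf{14} (2007), 407--418.

\bibitem{AL} D.~Amir and J.~Lindenstrauss, \emph{The structure of weakly compact sets in Banach spaces}, Ann. of Math. \textbf{88} (1968), 35--46.

\bibitem{ADK} S.~A.~Argyros, P.~Dodos, and V.~Kanellopoulos, \emph{Unconditional families in Banach spaces}, Math. Ann. \textbf{341} (2008), 15--38.

\bibitem{AMR} A.~Avil\'es, G.~Mart\'{\i}nez-Cervantes, and A.~Rueda Zoca, \emph{A renorming characterization of Banach spaces containing $\ell_1(\kappa)$}, Publ. Mat. \textbf{67} (2023); arXiv:2104.13858.

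\bibitem{BG} P.~Bandyopadhyay and G.~Godefroy, \emph{Linear structures in the set of norm-attaining functionals on a Banach space}, J. Convex Anal. \textbf{13} (2006), 489--497.

\bibitem{BP} E.~Bishop and R.~R.~Phelps, \emph{A proof that every Banach space is subreflexive}, Bull. Amer. Math. Soc. \textbf{67} (1961), 97--98.

\bibitem{DHR} S.~Dantas, P.~H\'ajek, and T.~Russo, \emph{Smooth and polyhedral norms via fundamental biorthogonal systems}, Int. Math. Res. Not. IMRN (2023).

\bibitem{DGS} G.~Debs, G.~Godefroy, and J.~Saint Raymond, \emph{Topological properties of the set of norm-attaining linear functionals}, Canad. J. Math. \textbf{47} (1995), 318--329.

\bibitem{DFH} R.~Deville, V.~P.~Fonf, and P.~H\'ajek, \emph{Analytic and polyhedral approximation of convex bodies in separable polyhedral Banach spaces}, Israel J. Math. \textbf{105} (1998), 139--154.

\bibitem{Dodos} P.~Dodos, \emph{Operators whose dual has non-separable range}, J. Funct. Anal. \textbf{260} (2011), 1285--1303; arXiv:1006.2666.

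\bibitem{GP1} F.~J.~Garc\'{\i}a-Pacheco and D.~Puglisi, \emph{Lineability of functionals and operators}, Studia Math. \textbf{201} (2010), 37--47.

\bibitem{GP2} F.~J.~Garc\'{\i}a-Pacheco and D.~Puglisi, \emph{Renormings concerning the lineability of the norm-attaining functionals}, J. Math. Anal. Appl. \textbf{445} (2017), 1321--1327.

\bibitem{God1} G.~Godefroy, \emph{Metric characterization of first Baire class linear forms and octahedral norms}, Studia Math. \textbf{95} (1989), 1--15.

\bibitem{God2} G.~Godefroy, \emph{The Banach space $c_0$}, Extracta Math. \textbf{16} (2001), 1--25.

\bibitem{HMVZ} P.~H\'ajek, V.~Montesinos, J.~Vanderwerff, and V.~Zizler, \emph{Biorthogonal Systems in Banach Spaces}, Springer, New York, 2008.

\bibitem{KLMW1} V.~Kadets, G.~L\'opez, M.~Mart\'{\i}n, and D.~Werner, \emph{Equivalent norms with an extremely nonlineable set of norm attaining functionals}, J. Inst. Math. Jussieu \textbf{19} (2020), 259--279.

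\bibitem{KLMW2} V.~Kadets, G.~L\'opez, M.~Mart\'{\i}n, and D.~Werner, \emph{Norm attaining operators of finite rank}, in: The Mathematical Legacy of Victor Lomonosov, De Gruyter, Berlin, 2020. (Section numbers refer to the arXiv version.)

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{Martin} M.~Mart\'{\i}n, \emph{A Banach space whose set of norm-attaining functionals is algebraically trivial}, arXiv:2406.07273.

\bibitem{Read} C.~J.~Read, \emph{Banach spaces with no proximinal subspaces of codimension 2}, Israel J. Math. \textbf{223} (2018), 493--504.

\bibitem{Rmoutil} M.~Rmoutil, \emph{Norm-attaining functionals need not contain 2-dimensional subspaces}, J. Funct. Anal. \textbf{272} (2017), 918--928.

\bibitem{Sch} W.~Schachermayer, \emph{Norm attaining operators and renormings of Banach spaces}, Israel J. Math. \textbf{44} (1983), 201--212.

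\end{thebibliography}

\end{document}
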